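# An elementary proof of the dual interpolation estimate for Roumieu classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrouwere proved that $\mathcal E_{\{\omega\}}(\Omega)$ satisfies the dual interpolation estimate for small theta, for every quasianalytic weight function $\omega$ and every open set $\Omega\subseteq\mathbb R^d$. We give a short direct proof using Fourier series, the Leibniz rule and Bernstein's inequality. It needs neither a support theorem nor the real analytic case. It covers all weight functions at once and gives explicit parameters.

## 1. Introduction

### Definitions

A *weight function* [4, 5] is a continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes on $[0,1]$ and satisfies:

- $(\alpha)$ $\omega(2t)=O(\omega(t))$;
- $(\beta)$ $\omega(t)=O(t)$;
- $(\gamma)$ $\log t=o(\omega(t))$;
- $(\delta)$ $\psi(x):=\omega(e^x)$ is convex on $[0,\infty)$.

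It is *quasianalytic* if $\int_0^\infty\omega(t)(1+t^2)^{-1}dt=\infty$. Let $\psi^*(y)=\sup_{x\ge0}(xy-\psi(x))$. For integers $n\ge1$ and $p\ge 0$ put
$$
\mu_n(p)=e^{\psi^*(np)/n}=\sup_{t\ge1}\,t^pe^{-\omega(t)/n},
\qquad
\|f\|_{S,n}=\sup_{\alpha}\,\sup_{x\in S}\frac{|\partial^\alpha f(x)|}{\mu_n(|\alpha|)} .
$$
Note that $\mu_n(p)\ge\mu_n(0)=1$ and that $\mu_n(p)$ increases with $n$.

Let $\Omega\subseteq\mathbb R^d$ be open and non-empty. Exhaust it by finite unions of closed cubes $K_N$ with $K_N\subset K_{N+1}^\circ$. Let $E_n(K_N)$ be the Banach space of all $f\in C^\infty(K_N)$ with $\|f\|_{K_N,n}<\infty$. Then $\mathcal E_{\{\omega\}}(K_N)=\varinjlim_nE_n(K_N)$ is a (DFS)-space, and
$$
\mathcal E_{\{\omega\}}(\Omega)=\varprojlim_N\mathcal E_{\{\omega\}}(K_N).
$$
For $\omega(t)=\max\{t-1,0\}$ this is the space $\mathcal A(\Omega)$ of real analytic functions.

Let $X_N$ be the closure of $\mathcal E_{\{\omega\}}(\Omega)|_{K_N}$ in $\mathcal E_{\{\omega\}}(K_N)$. Closed subspaces of (DFS)-spaces are (DFS)-spaces, and every bounded set of a (DFS)-space is bounded in one of its Banach steps [10]. Thus $(X_N)$ is a reduced projective spectrum of (DFS)-spaces with limit $\mathcal E_{\{\omega\}}(\Omega)$, and the strong topology of $X_N'$ is given by the increasing seminorms
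$$
\|u\|^*_{N,n}=\sup\{|u(f)|:\ f\in X_N,\ \|f\|_{K_N,n}\le1\}.
$$
For $L\ge N$ we regard $u\in X_N'$ as the element $f\mapsto u(f|_{K_N})$ of $X_L'$.

The *dual interpolation estimate for small theta* [3] is the condition
$$
\begin{gathered}
\forall N\ \exists M\ge N\ \forall L\ge M\ \exists n\ \forall m\ge n\ \exists\theta_0\in(0,1)\ \forall\theta\in(0,\theta_0)\ \exists k\ge m\ \exists C\ \forall u\in X_N':\\
\|u\|^*_{M,m}\le C\,(\|u\|^*_{N,n})^{\theta}\,(\|u\|^*_{L,k})^{1-\theta}.
\end{gathered}
$$
It is standard that the definition does not depend on the choice of reduced spectrum (see also Remark 2).

**Theorem.** *Let $\omega$ be any weight function and $\Omega\subseteq\mathbb R^d$ any open set. For every $N$ there is an integer $n\ge2$ with the following property. For all $m\ge1$ and $0<\theta<1/m$ there is $C>0$ such that*
$$
\|u\|^*_{N+1,m}\le C\,(\|u\|^*_{N,n})^{\theta}\,(\|u\|^*_{L,k})^{1-\theta}
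\tag{1}
$$
*for all integers $k\ge n/\theta$, all $L>N$ and all $u\in X_N'$.*

*In particular, $\mathcal E_{\{\omega\}}(\Omega)$ satisfies the dual interpolation estimate for small theta, with $M=N+1$, $\theta_0=1/m$ and $k=\lceil n/\theta\rceil$.*

### Previous results

For non-quasianalytic $\omega$, the estimate follows from Vogt's sequence space representation (see [5, §1]). Bonet and Domański [3, Thm. 2.1] proved it for quasianalytic $\omega$ when $\Omega$ is convex and $\omega$ is equivalent to a subadditive weight. They used the Fourier–Laplace transform and Phragmén–Lindelöf principles. They also obtained it for $\mathcal A(\Omega)$ with $\Omega$ arbitrary [3, Cor. 2.2], through their theorem that $\mathcal A(\Omega)$ is a quotient of $\mathcal A(\mathbb R^{d+1})$ [2, Lemma 6.5].

The general quasianalytic case, which answers [2, Problem 9.7], is the main theorem of Debrouwere [5, Thm. 6.1]. His proof uses the closed range theorem to combine three results:

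1. the theorem of Bonet and Domański on $\mathcal A(\Omega)$;
2. property $(\underline{DN})$ for a space of bounded infrahyperfunctions, proved with the short-time Fourier transform;
3. a strengthening of Hörmander's support theorem for quasianalytic functionals [7, 8].

Debrouwere and Vindas [6] later gave a conceptually simpler approach to Hörmander's support theorem, through boundary values of harmonic functions. I know of no proof of the general interpolation estimate other than that of [5].

### What is new

The contribution is a direct proof that uses none of the results 1–3. It contains the real analytic and non-quasianalytic cases, and it gives the explicit parameters in the Theorem.

We approximate $f$ near $K_N$ by uniformly bounded trigonometric polynomials $P_j$. A polynomial cut-off then splits each difference as $P_{j+1}-P_j=a_j+b_j$. The term $a_j$ is small everywhere. The term $b_j$ is bounded everywhere, and it is small on $K_N$ at a rate that does not depend on $m$. Estimating $u$ on each term separately gives (1).

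Several ideas are borrowed. Hörmander [8] splits a function into a global part and a part that is more regular near a compact set, and he matches the order of a cut-off to the frequency. Both ideas also appear in [7] and [5, §5]. Lemma 1 below is a Jackson-type estimate, proved with Ehrenpreis cut-offs [9, §1.4]. Lemma 2 uses a variant of de la Vallée Poussin's kernel. Termwise interpolation is the idea of the Lions–Peetre $J$-method [1, §3.2]. We prove what we need of these constructions below.

## 2. Notation and elementary inequalities

By $(\beta)$ there is $A>0$ with $\omega(t)\le At$ for all $t\ge0$. Put
$$
w_j=\omega(2j),\qquad j\ge1 .
$$
By $(\gamma)$, for every $\varepsilon>0$ the sequence $e^{-\varepsilon w_j}$ decays faster than any power of $j$.

For $m\ge1$ and $t\ge1$ we have:

- **(W1)** $t^p\le\mu_m(p)\,e^{\omega(t)/m}$ for all $p\ge0$.
- **(W2)** $\mu_m(q)\,\mu_m(p-q)\le\mu_m(p)$ for $0\le q\le p$.
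- **(W3)** There is an integer $p\ge0$ with $\mu_m(p)\le t^{p+1}e^{-\omega(t)/m}$.

Here (W1) follows from the definition, and (W2) holds because $\psi^*$ is convex and $\psi^*(0)=0$. For (W3), let $y\ge0$ be the right derivative of $\psi$ at $\log t$. By convexity, $\psi^*(y)=y\log t-\omega(t)$. Hence $p=\lfloor y/m\rfloor$ satisfies $\psi^*(mp)\le\psi^*(y)\le m(p+1)\log t-\omega(t)$.

Fix $N$. Write $K=K_N$ and $U_s=\{x:\operatorname{dist}(x,K)<s\}$. Choose $r>0$ and $R\ge1$ with
$$
U_{4r}\subset K_{N+1}\subset Q:=[-\pi R,\pi R]^d,
\qquad\text{and put}\quad V=U_{2r}.
$$
"Periodic" means $2\pi R$-periodic in each variable. A *trigonometric polynomial of degree $\le j$* is a linear combination of the functions $e^{i\nu\cdot x/R}$ with $\nu\in\mathbb Z^d$ and $|\nu|_\infty\le j$. Since $R\ge1$, Bernstein's inequality [11, Ch. X], applied in each variable, gives for such a polynomial $T$
$$
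\sup|\partial^\alpha T|\le j^{|\alpha|}\sup|T|.
\tag{2}
$$

We also use the following form of the Leibniz rule. If at some point $|\partial^\alpha g|\le s^{|\alpha|}G_1$ and $|\partial^\alpha h|\le t^{|\alpha|}G_2$ for all $\alpha$, then at that point
$$
|\partial^\alpha(gh)|\le(s+t)^{|\alpha|}G_1G_2\qquad\text{for all }\alpha .
\tag{3}
$$

The letter $C$ denotes constants that depend at most on $\omega,d,K_N,K_{N+1},m$ and $\theta$.

## 3. Two lemmas

**Lemma 1 (approximation).** *There is $\eta>0$, independent of $m$, with the following property. If $m\ge1$ and $\|f\|_{K_{N+1},m}\le1$, then there are trigonometric polynomials $P_j$ of degree $\le j-1$, for $j\ge1$, with $P_1=0$ and*
$$
|P_j|\le C\ \text{ on }\mathbb R^d,\qquad |f-P_j|\le Ce^{-\eta w_j/m}\ \text{ on }V .
$$

*Proof.* Fix a smooth $\rho\ge0$ with integral $1$ and compact support in $\{|x|<r\}$. Choose $\Lambda\ge1$ with $\|\partial_i\rho\|_{L^1}\le\Lambda$ for all $i$. For $p\ge1$, let $\chi_p$ be the convolution of the indicator function of $U_{3r}$ with $p$ copies of $p^d\rho(p\,\cdot)$. Then $0\le\chi_p\le1$, $\chi_p=1$ on $V$, and $\chi_p$ has compact support in $U_{4r}$. Putting at most one derivative on each copy gives
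$$
|\partial_i^q\chi_p|\le(\Lambda p)^q,\qquad 0\le q\le p .
$$
By the Leibniz rule, (W1) and (W2),
$$
|\partial_i^p(\chi_pf)|\le\sum_{q=0}^p\binom pq(\Lambda p)^q\mu_m(p-q)
\le 2^pe^{\omega(\Lambda p)/m}\mu_m(p)\le(2e^{A\Lambda})^p\mu_m(p).
$$
The function $\chi_pf$ is smooth with compact support in $Q^\circ$, so on $Q$ it equals its Fourier series $\sum_\nu c_{p,\nu}e^{i\nu\cdot x/R}$. Integrating by parts $p$ times in a variable $x_i$ with $|\nu_i|=|\nu|_\infty$, we get
$$
|c_{p,\nu}|\le(H/|\nu|_\infty)^p\mu_m(p)\quad(\nu\ne0),\qquad\text{where } H=2Re^{A\Lambda}.
$$
By $(\alpha)$ there is $\eta>0$ with $\omega(j/H)\ge2\eta w_j$ for all large $j$. Neither $H$ nor $\eta$ depends on $m$.

For $j>H$ put $t=j/H$, and choose $p=p(j)$ by (W3). Since $\mu_m(p)\ge1$, we have $p+1\ge\omega(t)/(m\log t)$, which tends to infinity by $(\gamma)$. So there is $j_0>H$, independent of $f$, such that $p\ge d+1$ and $\omega(t)\ge2\eta w_j$ for all $j\ge j_0$. For these $j$ let
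$$
P_j(x)=\sum_{|\nu|_\infty<j}c_{p,\nu}e^{i\nu\cdot x/R}.
$$
Then, on $Q$,
$$
\begin{aligned}
|\chi_pf-P_j|
&\le t^{-p}\mu_m(p)\sum_{|\nu|_\infty\ge j}\Big(\frac j{|\nu|_\infty}\Big)^{p}
\le t\,e^{-\omega(t)/m}\,j^{d+1}\sum_{\nu\ne0}|\nu|_\infty^{-d-1}\\
&\le Cj^{d+2}e^{-2\eta w_j/m}\le Ce^{-\eta w_j/m}.
\end{aligned}
$$
Both claims follow for $j\ge j_0$, because $|\chi_pf|\le1$ on $Q$ and $\chi_pf=f$ on $V$. For $j<j_0$ take $P_j=0$ and enlarge $C$. ∎

**Lemma 2 (cut-offs).** *There are $c>0$ and trigonometric polynomials $\kappa_j$ of degree $\le j$, for $j\ge1$, such that:*

*(a) $0\le\kappa_j\le1$ and $|\partial^\alpha\kappa_j|\le j^{|\alpha|}\kappa_j$ on $\mathbb R^d$, for all $\alpha$;*

*(b) $\kappa_j\le Ce^{-cj}$ on $K$, and $1-\kappa_j\le Ce^{-cj}$ on $Q\setminus V$.*

*Proof.* Let
$$
v(x)=\prod_{i=1}^d\big(2+\cos(x_i/R)\big),\qquad v_j=v^j\Big/\int_Qv^j .
$$
Each factor of $v$ is at least $1$, and its derivatives of positive order have modulus at most $1$. Hence $|\partial^\alpha v|\le v$. By (3) and induction, $|\partial^\alpha v_j|\le j^{|\alpha|}v_j$.

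Let $F$ be the periodic function equal to $0$ on $U_r$ and to $1$ on $Q\setminus U_r$. Define
$$
\kappa_j(x)=\int_QF(y)\,v_j(x-y)\,dy=\int_QF(x-y)\,v_j(y)\,dy .
$$
The first expression shows that $\kappa_j$ is a trigonometric polynomial of degree $\le j$ that satisfies (a).

Let $|y|<r$. If $x\in K$, then $F(x-y)=0$. If $x\in Q\setminus V$, then $F(x-y)=1$, since $x$ lies in no periodic translate of $V\subset Q^\circ$. So both quantities in (b) are at most
$$
I_j=\int_{Q\cap\{|y|\ge r\}}v_j(y)\,dy .
$$
On $Q$, the function $v$ attains its maximum only at $0$. Hence there are $0<\lambda_1<\lambda_2$ with $v\le\lambda_1$ on $Q\cap\{|y|\ge r\}$ and $v\ge\lambda_2$ on a neighbourhood of $0$. This gives $I_j\le C(\lambda_1/\lambda_2)^j$. ∎

## 4. Proof of the Theorem

With $\eta$ and $c$ from the lemmas, fix an integer $n\ge\max\{2,\,2/\eta,\,4A/c\}$. Since $w_j\le2Aj$, we have for all $j,m\ge1$
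$$
e^{-\eta w_j/m}\le e^{-2w_j/(nm)},\qquad e^{-cj}\le e^{-2w_j/n}\le e^{-2w_j/(nm)} .
\tag{4}
$$
Now let $m\ge1$, $0<\theta<1/m$, $k\ge n/\theta$, $L>N$ and $u\in X_N'$. Let $f\in X_{N+1}$ satisfy $\|f\|_{K_{N+1},m}\le1$.

**Step 1: splitting.** Take $P_j$ from Lemma 1 and put
$$
D_j=P_{j+1}-P_j,\qquad a_j=(1-\kappa_j)D_j,\qquad b_j=\kappa_jD_j .
$$
Then $D_j$ has degree $\le j$. It satisfies $|D_j|\le C$ on $\mathbb R^d$ and $|D_j|\le Ce^{-\eta w_j/m}$ on $V$.

Both factors of $a_j$ are bounded. The factor $D_j$ is small on $V$, and $1-\kappa_j$ is small on $Q\setminus V$. By (4) and periodicity, $|a_j|\le Ce^{-2w_j/(nm)}$ on $\mathbb R^d$. Since $a_j$ has degree $\le2j$, inequality (2) gives
$$
|\partial^\alpha a_j|\le C(2j)^{|\alpha|}e^{-2w_j/(nm)}\qquad\text{on }\mathbb R^d .
$$
Inequality (2) also gives $|\partial^\alpha D_j|\le Cj^{|\alpha|}$. So, by Lemma 2(a) and (3),
$$
|\partial^\alpha b_j|\le C(2j)^{|\alpha|}\kappa_j\qquad\text{on }\mathbb R^d .
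$$
Here $\kappa_j\le1$ everywhere, and $\kappa_j\le Ce^{-2w_j/n}$ on $K$. By (W1), $(2j)^{|\alpha|}\le\mu_l(|\alpha|)e^{w_j/l}$ for every integer $l\ge1$. Therefore
$$
\|a_j\|_{\mathbb R^d,l}\le Ce^{(\frac1l-\frac2{nm})w_j},\qquad
\|b_j\|_{\mathbb R^d,l}\le Ce^{w_j/l},\qquad
\|b_j\|_{K,n}\le Ce^{-w_j/n}.
\tag{5}
$$

**Step 2: convergence.** By (5), $a_j$ and $b_j$ belong to $\mathcal E_{\{\omega\}}(\Omega)$, so their restrictions belong to $X_N$ and $X_L$. Since $k>nm\ge n$, the first and third estimates in (5) show that $\sum a_j$ and $\sum b_j$ converge absolutely in the Banach space $E_k(K)$. The partial sums $\sum_{j<J}(a_j+b_j)=P_J$ tend to $f$ pointwise on $K$. Hence they tend to $f|_K$ in $E_k(K)$, and so in $X_N$. It follows that
$$
|u(f)|\le\sum_{j\ge1}\big(|u(a_j)|+|u(b_j)|\big).
\tag{6}
$$

**Step 3: termwise interpolation.** Let $g$ be $a_j$ or $b_j$. By the definition of the dual seminorms,
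$$
|u(g)|\le\|u\|^*_{N,n}\|g\|_{K,n}\qquad\text{and}\qquad|u(g)|\le\|u\|^*_{L,k}\|g\|_{\mathbb R^d,k}.
$$
Put $S=(\|u\|^*_{N,n})^\theta(\|u\|^*_{L,k})^{1-\theta}$. The weighted geometric mean of the two bounds is
$$
|u(g)|\le S\,\|g\|_{K,n}^\theta\,\|g\|_{\mathbb R^d,k}^{1-\theta}.
$$
Inserting (5) and using $1/k\le\theta/n$, we obtain
$$
\begin{aligned}
|u(a_j)|&\le CS\exp\Big[\Big(\frac\theta n+\frac{1-\theta}k-\frac2{nm}\Big)w_j\Big]
\le CS\exp\Big[-\frac2n\Big(\frac1m-\theta\Big)w_j\Big],\\[2pt]
|u(b_j)|&\le CS\exp\Big[\Big(-\frac\theta n+\frac{1-\theta}k\Big)w_j\Big]
\le CS\exp\Big[-\frac{\theta^2}n\,w_j\Big].
\end{aligned}
$$
Since $0<\theta<1/m$, both right-hand sides are summable by $(\gamma)$. So (6) gives $|u(f)|\le CS$. Taking the supremum over $f$ proves (1). ∎

## 5. Remarks

**Remark 1.** Bernstein's inequality is only a convenience. Bounding each Fourier coefficient of $T$ by $\sup|T|$ gives (2) with an extra factor $(2j+1)^d$. This multiplies the bounds in (5) by $Cj^d$, and all the series above still converge by $(\gamma)$.

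**Remark 2.** For quasianalytic $\omega$, [5, §6] works with the spectrum of germ spaces $\varinjlim_nE_n(\overline{\Omega_{N,n}})$, where the open sets $\Omega_{N,n}$ shrink to $K_N$. The proof applies directly to that spectrum too. Take for $K$ a finite union of closed cubes with $K_N\subset K^\circ\subset K\subset K_{N+1}^\circ$. Then increase $n$ at the start of Section 4 so that $\overline{\Omega_{N,n}}\subset K$. Steps 1–3 go through as written, with the germ spaces and their dual seminorms.
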